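% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Unipotent blocks and elliptic Bruhat cells\endtitle
\endtopmatter
\document

\define\CC{\bold C}
\define\QQ{\bold Q}
\define\ZZ{\bold Z}
\define\NN{\bold N}

\head Introduction\endhead
\subhead 0.1\endsubhead
Let $G$ be an almost simple, simply connected algebraic group over $\CC$. The generalized Springer correspondence \cite{L84} divides the irreducible equivariant local systems on the unipotent classes of $G$ into {\it unipotent blocks}. The centre of $G$ acts on all members of a block through one character $\omega$. The blocks with a given $\omega$ are indexed by a set $\Cal G_\omega(G)$ of conjugacy classes of Levi subgroups.

Let $W$ be the affine Weyl group of the dual type. In \cite{L20}, Lusztig describes, in terms of $W$ alone, a set $\Cal C_\omega(W)$ of finite standard parabolic subgroups of $W$. The character sheaves associated with a block have a semisimple parameter in the dual group, and the connected centralizer of this parameter determines a parabolic subgroup of $W$. The main result \cite{L20, Theorem 6.5} says that this gives a bijection $\Cal G_\omega(G)\to\Cal C_\omega(W)$. Our aim is a short proof of that theorem, which is stated precisely in 1.5.

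\subhead 0.2\endsubhead
The proof in \cite{L20} matches the lists of the two sets. It then asserts, without giving the verification, that this matching is the one defined by the parameters. The verification needs the parameters of the cuspidal character sheaves with unipotent support. These come from the classification in \cite{CS, IV, V}, and are collected in the appendices to \cite{DLM}.

We do not use that information. Instead we obtain the parameter $x$ from one linear equation
$$wx-x=\lambda,$$
see 2.4. Here $w$ is an elliptic element whose Bruhat cell meets the cuspidal class in the right way, and $\lambda$ is a weight through which a stabilizer acts on the cuspidal local system. The equation gives injectivity without any case distinction. For all five exceptional groups, $w$ is a power of a Coxeter element, and it is supplied by Steinberg's cross-section. For classical groups, $w$ is a product of negative cycles, and $x$ is read off one cycle at a time.

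Like \cite{L20}, we use the list of cuspidal local systems from \cite{L84}. From the theory of character sheaves we use only the formal properties in 1.2 and the fact, needed already to state the theorem, that the complexes in question are character sheaves.

\subhead 0.3\endsubhead
We now describe the earlier work on which our method draws. The intersection of unipotent classes with elliptic Bruhat cells was studied by Lusztig \cite{L11}, \cite{L12} and by He and Lusztig \cite{HL}. The conditions in 2.2, the phenomenon in 2.3, the use of opposite Borel subgroups in 3.2 and the flags made from the iterates of a vector in \S4 all come from these papers. Our pairs consisting of a class and an element $w$ are instances of the map defined in \cite{L11}. We prove what we need directly, so the computer calculations in those papers play no role here.

The closest precedent is \cite{L12a, 2.4, 3.6}. There this geometry is used to locate certain cuspidal character sheaves of $F_4$ and $E_8$ in characteristic $2$ inside the complexes $K_w$ with constant coefficients. Lemma 2.1 is a variant of the standard disjointness argument for character sheaves; compare \cite{CS, \S11}, \cite{MV}. We know no reference for Proposition 2.4 or for the use of powers of regular elements in 3.2.

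\subhead 0.4. Notation\endsubhead
For a group $L$ we write $Z(L)$ for the centre, $L_{der}$ for the derived group and $Z_L(g)$ for a centralizer. A superscript $0$ denotes an identity component. We write $|w|$ for length, $[q]$ for the integer part of $q$, and $\NN=\{0,1,2,\dots\}$.

\head Contents\endhead
1. The statement.

2. A formula for the parameter.

3. Type $A$ and the exceptional types.

4. Symplectic and spin groups.

\head 1. The statement\endhead
\subhead 1.1\endsubhead
Let $T$ be a maximal torus of $G$, with character group $X$, roots $R$, root lattice $Q$ and Weyl group $\bar W$. The groups $W=Q\rtimes\bar W$ and $\tilde W=X\rtimes\bar W$ act on $E=\QQ\otimes X$. The reflecting hyperplanes of $W$ are given by $\langle x,\check\alpha\rangle\in\ZZ$, $\alpha\in R$. Let $\Delta$ be the closed fundamental alcove, $S$ the set of reflections in its walls, and $\Omega$ its stabilizer in $\tilde W$. We identify
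$$\Omega=\tilde W/W=X/Q=\text{\rm Hom}(Z(G),\CC^*).$$
Every $\tilde W$-orbit in $E$ meets $\Delta$ in one $\Omega$-orbit. For $x\in\Delta$ let $J_x$ be the set of elements of $S$ fixing $x$. The stabilizer of $x$ in $\tilde W$ is $W_{J_x}\rtimes\Omega_x$, where $\Omega_x$ is its stabilizer in $\Omega$. If $x$ is viewed as an element of the dual torus $X\otimes\CC^*$, then the image of $W_{J_x}$ in $\bar W$ is the Weyl group of its connected centralizer.

For $G=Spin_N$ we call $\omega\in\Omega$ {\it spinorial} if it does not factor through $SO_N$. These are the elements which exchange the two ends of the affine diagram.

\subhead 1.2\endsubhead
Let $L\supset T$ be a Levi subgroup of a parabolic subgroup of $G$, with roots $R_L$ and Weyl group $\bar W_L$. We have $E=\QQ R_L\oplus E_L$, where $E_L$ is the fixed space of $\bar W_L$. Let $B=TU$ be a Borel subgroup of $L$, and let $b\mapsto\bar b$ be the projection $B\to T$. For $w\in\bar W_L$ with representative $\dot w$, define $\tau:BwB\to T$ by $\tau(u\dot wtu')=t$. Then
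$$\tau(bgb')=w^{-1}(\bar b)\tau(g)\bar b'\qquad(b,b'\in B).\tag a$$

For $x\in E$ let $\Cal L_x$ be the local system on $T$ spanned by the branches of $t\mapsto t^x$. It is trivial exactly when $x\in X$. If $wx-x\in X$, the pull-back of $\Cal L_x$ by $(g,a)\mapsto\tau(a^{-1}ga)$ descends to
$$\{(g,aB)\in L\times L/B;\ a^{-1}ga\in BwB\}.$$
Let $K_w^x$ be its direct image with compact support on $L$. A simple perverse sheaf on $L$ is a {\it character sheaf with parameter $x$} if it is a constituent of the perverse cohomology of some $K_w^x$. We use the following properties \cite{CS, \S2, 4.8, \S11, \S12}.

(b) The parameters of a character sheaf on $L$ form one orbit of $X\rtimes\bar W_L$.

(c) A character sheaf with parameter $x$ is a direct summand of an iterated extension of shifts of complexes $K_w^x$.

(d) Parabolic induction from $L$ to $G$ takes a character sheaf with parameter $x$ to a direct sum of character sheaves with parameter $x$.

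\subhead 1.3\endsubhead
By \cite{L84, 6.5}, the blocks correspond to the conjugacy classes of triples $(L,\frak c,\Cal E)$, where $\frak c$ is a unipotent class of $L$ and $\Cal E$ is a cuspidal local system on $\frak c$. The triple is determined by $L$ and by the character $\omega$ through which $Z(G)$ acts on $\Cal E$. We recall the list of triples from \cite{L84, \S10--15}; see also \cite{Mo, \S2} for the signs in (c), (d).

If $G$ is of type $A$ or exceptional, there are two kinds.

(a) For each $\omega$ there is one triple in which $L_{der}$ is a product of groups $SL_k$ ($k\ge1$), the class $\frak c$ is regular, and the centre of each factor acts faithfully on $\Cal E$.

(b) There is one triple with $L=G$ for $\omega=1$ in types $G_2,F_4,E_8$, and one for each $\omega\ne1$ in types $E_6,E_7$. Here $\Cal E$ has rank one, and $\frak c$ is given in 3.2.

For the remaining groups the triples are indexed by the $\sigma\in\NN$ for which $L$ below exists, and in (e) also by $\omega$.

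(c) $G=Sp_{2n}$ and $L=Sp_{\sigma(\sigma+1)}\times GL_1^r$. The class $\frak c$ has Jordan blocks $2\sigma,\dots,4,2$, and $\Cal E$ has rank one. The element which is $-1$ on the block of size $2j$, and $1$ on the others, acts on $\Cal E$ by $(-1)^j$.

(d) $G=Spin_N$, $\omega$ is not spinorial, and $L$ has image $SO_{\sigma^2}\times GL_1^r$ in $SO_N$. The Jordan blocks are $2\sigma-1,\dots,3,1$, and $\Cal E$ has rank one. An element which is $-1$ on two consecutive blocks, and $1$ on the others, acts by $-1$.

(e) $G=Spin_N$, $\omega$ is any spinorial character, and $L$ has image $SO_{\sigma(\sigma+1)/2}\times GL_2^r$. The class has Jordan blocks $2\sigma-1,2\sigma-5,2\sigma-9,\dots$ in the first factor and is regular in the others.

\subhead 1.4\endsubhead
We describe $\Cal C_\omega(W)$ by giving the subsets $J\subset S$ such that $W_J\in\Cal C_\omega(W)$; see \cite{L20, 3.4--3.9}.

(a) In type $A$ and in the exceptional types we have $J=\emptyset$, together with one further set in the cases of 1.3(b). In types $G_2,F_4,E_8$ this is $S$ minus the affine node. In type $E_6$ it is the subset of type $D_4$, and in type $E_7$ the subset of type $E_6$.

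For $G=Sp_{2n}$, $Spin_{2n+1}$, $Spin_{2n}$, number the nodes of $S$ by $0,\dots,n$ as usual. Let $J(a,m,b)$ consist of the first $a$ nodes, the $m-1$ middle nodes (none if $m\le1$) and the last $b$ nodes. At a forked end, the value $a=1$ or $b=1$ contributes no node, in accordance with $D_1=\emptyset$. Below, $t,s\in\NN$.

(b) For $G=Sp_{2n}$ we have the sets $J(t^2/4,0,(s^2-1)/4)$ with $t$ even, $t-s=\pm1$ and $ts\le2n$. We require $4\mid t$ if $\omega=1$, and $4\nmid t$ if $\omega\ne1$.

(c) For $G=Spin_N$ and $\omega$ not spinorial we have the sets $J([t^2/4],0,[t^2/4])$ with $N-t^2\in2\NN$. For even $N$ we require $4\mid t$ if $\omega=1$, and $4\nmid t$ if $\omega\ne1$.

(d) For $G=Spin_N$ and $\omega$ spinorial we have the sets $J([t^2/16],(s^2-1)/8,[t^2/16])$ with $t$ even, $t-s=\pm1$ and $N-ts/2\in4\NN$.

All these sets are $\Omega$-stable.

\subhead 1.5\endsubhead
Fix $(L,\frak c,\Cal E)$. For $y\in E_L$ let $\Cal K_y$ be the local system on $L$, pulled back from $L/L_{der}$, which is spanned by the branches of $g\mapsto g^y$. Let $A_y$ be the simple perverse sheaf on $L$ which extends the local system $(\CC\boxtimes\Cal E)\otimes\Cal K_y$ on $Z(L)^0\frak c$. It is a character sheaf \cite{CS, 23.1}. Up to shift, its induction to $G$ is the complex $\phi_!K$ of \cite{L84, 4.4}, whose restriction to the unipotent variety defines the block.

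Let $x$ be a parameter of $A_y$. By 1.2(d) it is also a parameter of every simple summand of the induced complex. We call $y$ and $x$ {\it generic} if $\langle x,\check\alpha\rangle\notin\ZZ$ for all $\alpha\in R-R_L$. In this case choose $x'\in\tilde Wx\cap\Delta$ and put $J=J_{x'}$.

\proclaim{Theorem (Lusztig)} Let $\omega\in\Omega$ and $L\in\Cal G_\omega(G)$. Generic $y$ exist, and $J$ does not depend on the choices made. We have $W_J\in\Cal C_\omega(W)$, and $L\mapsto W_J$ is a bijection $\Cal G_\omega(G)\to\Cal C_\omega(W)$.
\endproclaim

\subhead 1.6\endsubhead
We have made the formulation in \cite{L20} precise at three points.

First, \cite{L20, 6.4} does not specify the local system on $Z(L)^0$. It has to be generic: for $L=T$ and $y=0$ the parameter is $0$, whereas \cite{L20, 6.6} assigns $J=\emptyset$ to this block. We shall in fact find the parameter for every $y$.

Second, the conjugacy class of $W_J$ does not always determine the subset $J$, so we use the alcove to fix it.

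Third, $\Cal C_\omega(W)$ is introduced in \cite{L20, 3.3} by five conditions and is then listed. Read literally, the conditions differ from the lists in some marginal cases; for instance, (iv) would exclude $F_4$. We follow the lists, as does the proof in \cite{L20}. The other identifications of $\Omega$ with the characters of $Z(G)$ allowed in \cite{L20, 6.2} give the same lists.

\head 2. A formula for the parameter\endhead
In this section $L,B,U$ are as in 1.2.

\proclaim{Lemma 2.1} Let $A$ be a character sheaf on $L$. Let $w\in\bar W_L$ and $x\in E$. If $H^*_c(BwB,A\otimes\tau^*\Cal L_{-x})\ne0$, then $x$ is a parameter of $A$.
\endproclaim
Let $x'$ be a parameter of $A$, and assume that $x\notin\bar W_Lx'+X$. By 1.2(b),(c) it is enough to show that the cohomology vanishes when $A$ is replaced by any $K_{w'}^{x'}$. It then becomes the cohomology with compact support of a rank one local system on
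$$\{(g,aB);\ g\in BwB,\ a^{-1}ga\in Bw'B\}.$$
Fix $aB$, with $a\in U\dot z$, $z\in\bar W_L$. The fibre over $aB$ is a union of cosets $gD$, where $D=B\cap aBa^{-1}$. By 1.2(a), the local system on such a coset is the pull-back of $\Cal L_{zx'-x}$ under the projection $D\to T$. This projection is onto with unipotent kernel, and $\Cal L_{zx'-x}$ is nontrivial. Hence the cohomology of each coset is zero. So is that of each fibre, and so is that of the whole variety. The lemma is proved.

\subhead 2.2\endsubhead
We say that a unipotent element $g\in BwB$ is {\it well placed, of type $w$}, if:

(i) $w$ is elliptic, that is, its fixed space in $E$ is $E_L$;

(ii) $Z_U(g)=1$;

(iii) $\dim Z_L(g)=|w|+\dim Z(L)$.

These conditions can be tested in the adjoint group of $L$, one simple factor at a time. By 1.2(a) and (ii), the map $b\mapsto\bar b$ embeds $Z_B(g)$ in the group $T^w$ of fixed points of $w$. We choose $\dot w$ so that $\tau(g)=1$. In \S3 and \S4 we shall see that every class $\frak c$ in 1.3 contains a well placed element.

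\proclaim{Lemma 2.3} Let $g$ be well placed of type $w$, and let $\frak c$ be its class. Then
$$O=\{zbgb^{-1};\ z\in Z(L)^0,\ b\in B\}$$
is closed in $BwB$ and open in $Z(L)^0\frak c\cap BwB$.
\endproclaim
Dividing by $Z(L)^0$, we may assume that $L$ is semisimple. Then $T^w$ and $Z_B(g)$ are finite, so $\dim O=\dim B$.

The map $T\times U\dot wU\to BwB$, $(t,g')\mapsto tg't^{-1}$, is the base change along $\tau$ of the isogeny $t\mapsto w^{-1}(t)t^{-1}$. It is therefore finite. The $U$-conjugacy class of $g$ is closed in $U\dot wU$, being an orbit of a unipotent group on an affine variety. Hence $O$ is closed.

Let $\frak l,\frak b,\frak u$ be the Lie algebras of $L,B,U$. After translation by $g^{-1}$, the tangent space of $BwB$ at $g$ contains $\frak b$, and that of $\frak c$ is $(\text{\rm Ad}(g^{-1})-1)\frak l$. A vector orthogonal to both for the Killing form lies in $\frak u$ and is fixed by $g$. By (ii) it is zero. Thus $\frak c$ and $BwB$ are transversal along $O$. By (iii), their intersection is smooth of dimension $\dim B$ at the points of $O$. Hence $O$ is open in it. The lemma is proved.

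\subhead 2.4\endsubhead
Let $(L,\frak c,\Cal E)$ be as in 1.3, and let $g\in\frak c$ be well placed of type $w$. Choose a character of $Z_B(g)$ which occurs in the stalk $\Cal E_g$, and extend it to a character $\lambda\in X$ of $T$. Then $\lambda$ restricts to $\omega$ on $Z(G)$. It is trivial on $Z(L)^0$, so it lies in $\QQ R_L=(w-1)E$. Hence
$$F=\{x\in E;\ wx-x=\lambda\}$$
is a coset of $E_L$, and the projection $F\to E_L$ along $\QQ R_L$ is bijective.

\proclaim{Proposition} If $x\in F$ projects to $y\in E_L$, then $x$ is a parameter of $A_y$.
\endproclaim
We have $O\cong Z(L)^0\times B/Z_B(g)$. By 1.2(a),
$$\tau(zbgb^{-1})^x=z^x\bigl(w^{-1}(\bar b)\bar b^{-1}\bigr)^x=z^y\lambda(\bar b)$$
as multivalued functions. The branches of $\lambda$ on $B/Z_B(g)$ span the $B$-equivariant local system $\Cal F$ attached to the character $\lambda|_{Z_B(g)}$. Thus $\tau^*\Cal L_x|_O=(\CC\boxtimes\Cal F)\otimes\Cal K_y$.

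By the choice of $\lambda$, the local system $\Cal F$ is a direct summand of the restriction of $\Cal E$ to $B/Z_B(g)$. So the restriction of $A_y\otimes\tau^*\Cal L_{-x}$ to $O$ has a shifted constant sheaf as a direct summand. Its cohomology with compact support is therefore nonzero. By 2.3, $O$ is open and closed in the intersection of $BwB$ with the support of $A_y$. Hence $H^*_c(BwB,A_y\otimes\tau^*\Cal L_{-x})\ne0$, and 2.1 proves the proposition.

\subhead 2.5\endsubhead
A coroot $\check\alpha$ is constant on $F$ if and only if $\alpha\in R_L$. It follows that generic points of $F$ exist. Let $x$ be one, let $\tilde w\in\tilde W$ be such that $\tilde wx\in\Delta$, and put $J=J_{\tilde wx}$. We show:

(a) {\it $\tilde wF$ is the set of points fixed by $W_J$ and $\omega$. In particular, $(J,\omega)$ determines $L$ up to conjugacy.}

The set $F$ is the fixed point set of $\gamma:v\mapsto wv-\lambda$, an element of $\tilde W$ with class $\omega^{-1}$. Since $\gamma'=\tilde w\gamma\tilde w^{-1}$ fixes $\tilde wx$, we have $\gamma'\in W_J\omega^{-1}$ by 1.1. As $x$ is generic, every reflecting hyperplane through $x$ contains $F$. So $W_J$ and $\gamma'$, and hence also $\omega$, fix $\tilde wF$ pointwise. Conversely, a point fixed by $W_J$ and $\omega$ is fixed by $\gamma'$. Finally, $F$ determines $R_L$ by the first sentence of this subsection. This proves (a).

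This gives the injectivity in the theorem. It remains to find a well placed element for each triple in 1.3, and to check that the resulting sets $J$ are those in 1.4. Since the latter are $\Omega$-stable, it suffices to examine one point of $\tilde Wx\cap\Delta$ for each generic $x\in F$.

\head 3. Type $A$ and the exceptional types\endhead
\subhead 3.1\endsubhead
Let $g\in SL_k$ be regular unipotent, with cyclic vector $v$. Let $B$ be the stabilizer of the flag defined by the basis $v,gv,\dots,g^{k-1}v$. Then $g\in BwB$, where $w$ is the cycle $1\mapsto2\mapsto\dots\mapsto k\mapsto1$. An element of $Z_U(g)$ fixes $v$, so it equals $1$. Also $|w|=k-1=\dim Z_{SL_k}(g)$. Thus $g$ is well placed.

We apply this to each factor in case 1.3(a). Write the restrictions of $x$ and $\lambda$ to such a factor as vectors in $\QQ^k$ with sum zero. Since the centre of the factor acts faithfully, all $\lambda_j$ are congruent modulo $\ZZ$ to $d/k$ for some $d$ prime to $k$. The equation $wx-x=\lambda$ gives $x_j-x_{j+1}=\lambda_{j+1}$. Hence
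$$x_i-x_j\equiv(j-i)d/k\not\equiv0\pmod\ZZ\qquad(i\ne j).$$
So a generic $x$ lies on no reflecting hyperplane, and $J=\emptyset$.

\subhead 3.2\endsubhead
We now consider case 1.3(b). In the table below, $h$ is the Coxeter number, and $k$ is the coefficient in the highest root of a certain node. That node defines a semisimple element $\rho_s$ with $\rho_s^k$ central and with centralizer of the type shown. The regular unipotent elements of this centralizer lie in $\frak c$; see the tables of \cite{So}. In each column the centralizer of an element of $\frak c$ has dimension $k\cdot\text{\rm rank}(G)$, namely $4,12,12,21,40$.
$$\matrix
G&G_2&F_4&E_6&E_7&E_8\\
\frak c&G_2(a_1)&F_4(a_3)&E_6(a_3)&E_7(a_5)&E_8(a_7)\\
Z_G(\rho_s)&A_1A_1&A_2A_2&A_5A_1&A_5A_2&A_4A_4\\
k&2&3&2&3&5\\
h&6&12&12&18&30\\
c^k&\Phi_3&\Phi_4^2&\Phi_3\Phi_6^2&\Phi_2\Phi_6^3&\Phi_6^4
\endmatrix$$
The last row gives the characteristic polynomial of the $k$-th power of a Coxeter element $c$, as a product of cyclotomic polynomials. It is read off from the exponents.

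We take $c$ bipartite. Then $c^{h/2}$ is the longest element, and $|c^j|=j|c|$ for $j\le h/2$ \cite{Bo, V, \S6, Ex.~2}. We also recall that $\det(1-c)=\sharp Z(G)$.

Let $\rho_u$ be regular unipotent in $Z_G(\rho_s)$. Then $\rho=\rho_s\rho_u$ is a regular element of $G$. By Steinberg's theorem \cite{St, 1.4}, every regular class meets $BcB$, so we may assume that $\rho\in BcB$. Then $\rho^j\in Bc^jB$ for $j\le h/2$. Put
$$g=\rho_u^k,\qquad w=c^k,\qquad\Gamma=Z_B(g).$$
Then $g\in\frak c$. Since $g$ and $\rho^k$ differ by a central element, $g\in BwB$. We show:

(a) {\it $\rho^{-1}\Gamma\rho\subset\Gamma$, and $g$ is well placed.}

An element of $\Gamma$ normalizes both $B$ and $gBg^{-1}=\rho^kB\rho^{-k}$. Since $|c^k|=|c|+|c^{k-1}|$, there is exactly one Borel subgroup $B'$ such that $(B,B')$ has relative position $c$ and $(B',gBg^{-1})$ has relative position $c^{k-1}$. It is $\rho B\rho^{-1}$. So $\Gamma\subset\rho B\rho^{-1}$. As $\rho$ commutes with $g$, the first assertion follows.

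By iteration, $\Gamma\subset B\cap\rho^{h/2}B\rho^{-h/2}$, which is a torus. This gives 2.2(ii). Conditions 2.2(i) and 2.2(iii) follow from the table and from $|w|=k\cdot\text{\rm rank}(G)$. This proves (a).

\subhead 3.3\endsubhead
Assume that $G$ is of type $G_2$, $F_4$ or $E_8$, so that $T^c=1$. Apply 1.2(a) to the equality $z\rho=\rho(\rho^{-1}z\rho)$, for $z\in\Gamma$. We see that $z\mapsto\rho^{-1}z\rho$ acts on the finite group $\Gamma\subset T^w$ as $c^{-1}$. Hence $z\mapsto z^{-1}\rho^{-1}z\rho$ is an injective, and so bijective, endomorphism of $\Gamma$.

Thus $\Gamma$ consists of commutators in $Z_G(g)$, and it acts trivially on the line $\Cal E_g$. We may take $\lambda=0$. Then $x=0$, and $J$ is $S$ minus the affine node.

\subhead 3.4\endsubhead
Assume that $G$ is of type $E_6$ or $E_7$. By the table, $\det(1-w)=\det(1-c)$. Hence the inclusion of lattices $(c-1)^{-1}X\subset(w-1)^{-1}X$ is an equality, and $\mu=cx-x$ lies in $X$. We have $\lambda\equiv k\mu$ modulo $Q$. Since $\omega\ne1$, it follows that $\mu\notin Q$.

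So $x$ is fixed by $v\mapsto cv-\mu$, an element of $\tilde W$ of order $h$ with nontrivial class in $\Omega$. Move $x$ into $\Delta$. As $\Omega$ has prime order, 1.1 shows that $J$ is $\Omega$-stable and that $W_J$ contains an element of order $h/\sharp\Omega$. This order is $4$ for $E_6$ and $9$ for $E_7$. The complements of the $\Omega$-orbits in $S$ have the following types:
$$\align E_6:&\quad D_4,\ A_1^4,\ A_2^3;\\
E_7:&\quad E_6,\ A_1D_4A_1,\ A_2^3,\ A_3A_1A_3,\ A_7.\endalign$$
In each row, only the first Weyl group contains an element of the required order. So $S-J$ is the first orbit, and $J$ has type $D_4$, respectively $E_6$.

Together with 3.1 and 3.3, this gives exactly the sets 1.4(a).

\head 4. Symplectic and spin groups\endhead
\subhead 4.1\endsubhead
Let $Y$ be a vector space with a nondegenerate symplectic or symmetric form. Let $g$ be an isometry of $Y$ with a cyclic vector and with characteristic polynomial $f(\xi)$. We assume that, for some $p\ge1$, either the form is symplectic and $f=(\xi-1)^{2p}$, or the form is symmetric and $f$ is $(\xi-1)^{2p+1}$ or $(\xi-1)^{2p-1}(\xi+1)$. We show:

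(a) {\it There is a cyclic vector $v$ such that $(v,g^jv)=0$ for $|j|<p$ and $(v,g^pv)=1$.}

In the three cases, define a sequence $(a_j)_{j\in\ZZ}$ by
$$a_j=\prod_{|i|<p}(j-i),\qquad a_j=j\prod_{|i|<p}(j-i),\qquad a_j=P(j)-(-1)^j.$$
Here $P$ is the polynomial of degree at most $2p-2$ with $P(j)=(-1)^j$ for $|j|<p$. It is even, and its degree is exactly $2p-2$ because of its sign changes.

The sequence is odd in the first case and even in the other two. It vanishes for $|j|<p$, and its minimal linear recursion has polynomial $f$. It cannot have $2p+1$ consecutive zeros, so $a_p\ne0$.

Hence $(\xi^i,\xi^j)=a_{j-i}$ defines a nondegenerate form of the required kind on $\CC[\xi,\xi^{-1}]/(f)$. Multiplication by $\xi$ is an isometry similar to $g$, and a scalar multiple of the vector $1$ has the properties in (a). Over $\CC$, similar isometries are conjugate by an isometry \cite{SS, IV, \S2}. This proves (a).

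\subhead 4.2\endsubhead
Let $g$ be a unipotent element of $Sp(V)$ or $SO(V)$ whose Jordan blocks have sizes $\mu_1>\dots>\mu_k$, all even in the first case and all odd in the second. Write $V$ as the orthogonal sum of these blocks $V_1,\dots,V_k$. Put
$$p_i=\mu_i/2\quad\text{(symplectic case)},\qquad p_i=(\mu_i+(-1)^i)/2\quad\text{(orthogonal case)}.$$
A {\it negative cycle} of length $p$ is a signed permutation $\epsilon_1\mapsto\epsilon_2\mapsto\dots\mapsto\epsilon_p\mapsto-\epsilon_1$ of $p$ consecutive coordinate weights.

\proclaim{Lemma} For a suitable hyperbolic basis of $V$, the element $g$ is well placed, and its type $w$ is the product of negative cycles of lengths $p_1,p_2,\dots$. In the symplectic case, the basis vectors belonging to the $i$-th cycle span $V_i$. In the orthogonal case, those belonging to the cycles $2i-1$ and $2i$ (for $2i\le k$) span $V_{2i-1}\oplus V_{2i}$.
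\endproclaim
We construct the basis one cycle at a time. Suppose that $V=Y\oplus Y'$ is an orthogonal sum and $g=g_Yg_{Y'}$, with $g_Y$ as in 4.1. At the first step $Y=V_1$. With $v$ as in 4.1(a), put
$$e_j=g^{j-1}v\quad(1\le j\le p),\qquad e'_1=g^pv.$$
By 4.1(a) these vectors extend to a hyperbolic family $e_1,\dots,e_p,e'_1,\dots,e'_p$ in $Y$. Its orthogonal complement in $V$ is $V'=D\oplus Y'$, where $D\subset Y$ has dimension $0$ or $1$. Let $\nu$ be the isometry which is $1$ on $V'$ and acts by
$$e_1\mapsto\dots\mapsto e_p\mapsto e'_1\mapsto\dots\mapsto e'_p\mapsto\pm e_1.$$
Then $\nu^{-1}g_Y$ fixes every $e_j$. If $D\ne0$, then $\det g_Y=1$ and $\det\nu=-1$. Hence in all cases $g_Y=\nu du$, where $d$ is $-1$ on $D$ and $1$ on $D^\perp$, and where $u$ lies in the unipotent radical of the stabilizer of the span of $e_1,\dots,e_p$. Therefore
$$g=\nu g'u,\qquad g'=dg_{Y'},$$
and $g'$ is an isometry of $V'$.

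We repeat this with $(V',g')$, taking as the new $Y$ the sum of $D$ and the next Jordan block. If $D\ne0$, this is the third case of 4.1. We stop when the remaining space has dimension at most $1$. The successive values of $p$ are the nonzero $p_i$, and the assertions about spans are clear.

Order the vectors $e_j$ as they were constructed, and let $B=TU$ be the corresponding Borel subgroup. Let $U'$ be the analogue of $U$ for $V'$. Since $u\in U$ and $U'\subset U$, induction gives $g\in\dot wU$, with $w$ as stated. This $w$ is elliptic.

An element of $Z_U(g)$ fixes $e_1=v$, so it is the identity on $Y$. It then lies in $Z_{U'}(g')$, which is trivial by induction. This gives 2.2(ii).

Counting the positive roots made negative by $w$, we find that $|w|=\sum_i(2i-1)p_i$, except that $k$ must be subtracted when $V$ is orthogonal of even dimension, that is, when $k$ is even. The centralizer of $g$ has dimension $\frac12\sum_i(2i-1)\mu_i$ in the symplectic case, and $\frac12(\sum_i(2i-1)\mu_i-k)$ in the orthogonal case \cite{SS, IV, \S2}. Since $\sum_{i=1}^k(-1)^i(2i-1)=(-1)^kk$, this dimension equals $|w|$. The lemma is proved.

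\subhead 4.3\endsubhead
In cases 1.3(c),(d),(e) we use 4.2 for the symplectic or orthogonal factor of $L$, and 3.1 for the factors $GL_2$. We identify $E$ with $\QQ^n$. Then $\lambda\in(\frac12+\ZZ)^n$ if $\omega$ is spinorial, and $\lambda\in\ZZ^n$ otherwise.

On a negative cycle of length $p$, the equation $wx-x=\lambda$ reads $-x_p-x_1=\lambda_1$ and $x_j-x_{j+1}=\lambda_{j+1}$ for $1\le j<p$. Adding these equations gives
$$-2x_p=\lambda_1+\dots+\lambda_p.$$
Modulo $\ZZ$ we obtain the following.

(a) If $\lambda\in\ZZ^n$, all coordinates of $x$ in the cycle are congruent. They are $\equiv0$ or $\equiv\frac12$ according as $\lambda$ takes the value $1$ or $-1$ on the element of the torus which is $-1$ on this cycle and $1$ elsewhere.

(b) If $\omega$ is spinorial, consecutive coordinates in the cycle differ by $\frac12$, and $2x_p\equiv p/2$. So for even $p$, half of them are $\equiv0$ and half are $\equiv\frac12$. For odd $p$, all are $\equiv\pm\frac14$. The two coordinates of a factor $GL_2$ also differ by $\frac12$.

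\subhead 4.4\endsubhead
By integer translations, permutations and changes of sign, we bring $x$ to the form
$$\tfrac12\ge x_1\ge\dots\ge x_n\ge0.$$
This point lies in $\Delta$. The wall $i$ of $\Delta$ is $x_i=x_{i+1}$ for $0<i<n$. The wall $0$ is $x_1+x_2=1$ at a forked end and $x_1=\frac12$ otherwise. The wall $n$ is $x_{n-1}+x_n=0$ at a forked end and $x_n=0$ otherwise.

Let $a,m,b$ be the numbers of coordinates from negative cycles which have become $\frac12,\frac14,0$ respectively. For generic $x$, no reflecting hyperplane through $x$ involves a coordinate from a factor $GL_1$ or $GL_2$. For the root of $GL_2$ itself this follows from 4.3(b).

If $m>0$ then $\omega$ is spinorial. By 4.3(b) we then have $a=b$, and each $GL_2$ contributes one coordinate above $\frac14$ and one below. So the coordinates equal to $\frac14$ are the middle ones. In all cases we conclude that
$$J=J(a,m,b).$$
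In type $D$, an odd number of sign changes is not in $\bar W$. This affects the point of $\Delta$ only by $x_n\mapsto-x_n$, which exchanges the nodes $n-1$ and $n$ and preserves $J(a,m,b)$.

\subhead 4.5\endsubhead
It remains to count. In cases 1.3(c) and 1.3(e), write $\{\sigma,\sigma+1\}=\{t,s\}$ with $t$ even. In case 1.3(d), put $t=\sigma$.

In case 1.3(c), the cycles have lengths $\sigma,\dots,2,1$. The element which is $-1$ on the cycle of length $j$ lies in $Z_B(g)$, by 4.2, so $\lambda$ takes the value $(-1)^j$ on it. By 4.3(a), $m=0$ and
$$a=1+3+\dots+(t-1)=t^2/4,\qquad b=2+4+\dots+(s-1)=(s^2-1)/4.$$
The condition on $\sigma$ is $ts\le2n$, and $\omega(-1)=(-1)^{t/2}$. We obtain exactly the sets 1.4(b).

In case 1.3(d), the cycles have lengths $t-1,t-1,t-3,t-3,\dots$. The element which is $-1$ on one such pair of cycles lies in $Z_B(g)$, by 4.2, and $\lambda$ takes the value $-1$ on it. By 4.3(a), one cycle of each pair contributes to $a$ and the other to $b$. So $m=0$ and
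$$a=b=(t-1)+(t-3)+\dots=[t^2/4].$$
The condition on $\sigma$ is $N-t^2\in2\NN$, and for even $N$ we have $\omega(-1)=(-1)^{t/2}$. We obtain exactly the sets 1.4(c).

In case 1.3(e), the cycles have as lengths the positive terms of $\sigma-1,\sigma-2,\sigma-5,\sigma-6,\dots$. The even lengths are $t-2,t-6,\dots$ and the odd ones are $s-2,s-6,\dots$. By 4.3(b),
$$\align a=b&=\tfrac12\bigl((t-2)+(t-6)+\dots\bigr)=[t^2/16],\\
m&=(s-2)+(s-6)+\dots=(s^2-1)/8.\endalign$$
The condition on $\sigma$ is $N-ts/2\in4\NN$. We obtain exactly the sets 1.4(d).

In every type, then, $J$ is independent of the choices, and the map $L\mapsto W_J$ has image $\Cal C_\omega(W)$. It is injective by 2.5(a). This completes the proof of the theorem in 1.5.

\widestnumber\key{L12a}
\Refs
\ref\key Bo\by N. Bourbaki\book Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6\publ Hermann\yr1968\endref
\ref\key DLM\by F. Digne, G. Lehrer and J. Michel\paper On character sheaves and characters of reductive groups at unipotent classes\jour Pure Appl. Math. Q.\vol10\yr2014\finalinfo arXiv:1307.0698\endref
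\ref\key HL\by X. He and G. Lusztig\paper A generalization of Steinberg's cross-section\jour J. Amer. Math. Soc.\vol25\yr2012\pages739--757\endref
\ref\key L84\by G. Lusztig\paper Intersection cohomology complexes on a reductive group\jour Invent. Math.\vol75\yr1984\pages205--272\endref
\ref\key CS\by G. Lusztig\paper Character sheaves I--V\jour Adv. Math. 56, 57 (1985), 59, 61 (1986)\endref
\ref\key L11\by G. Lusztig\paper From conjugacy classes in the Weyl group to unipotent classes\jour Represent. Theory\vol15\yr2011\pages494--530\endref
\ref\key L12\by G. Lusztig\paper Elliptic elements in a Weyl group: a homogeneity property\jour Represent. Theory\vol16\yr2012\pages127--151\endref
\ref\key L12a\by G. Lusztig\paper On the cleanness of cuspidal character sheaves\jour Moscow Math. J.\vol12\yr2012\finalinfo arXiv:1101.0752\endref
\ref\key L20\by G. Lusztig\paper Unipotent blocks and weighted affine Weyl groups\jour arXiv:2010.02095\endref
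\ref\key MV\by I. Mirkovi\'c and K. Vilonen\paper Characteristic varieties of character sheaves\jour Invent. Math.\vol93\yr1988\pages405--418\endref
\ref\key Mo\by A. Moussaoui\paper Centre de Bernstein dual pour les groupes classiques\jour Represent. Theory\vol21\yr2017\finalinfo arXiv:1511.02521\endref
\ref\key So\by E. Sommers\paper A generalization of the Bala--Carter theorem for nilpotent orbits\jour Int. Math. Res. Not.\yr1998\pages539--562\endref
\ref\key SS\by T. A. Springer and R. Steinberg\paper Conjugacy classes\inbook Lecture Notes in Math. 131\publ Springer\yr1970\pages167--266\endref
\ref\key St\by R. Steinberg\paper Regular elements of semisimple algebraic groups\jour Publ. Math. IH\'ES\vol25\yr1965\pages49--80\endref
\endRefs
\enddocument
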